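\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Analyst Privacy via Sampling Without Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu, Roth, and Ullman showed that exponentially many linear queries on a
database of $n$ records can be answered with error $\widetilde{O}(1/\sqrt{n})$,
with differential privacy for each record and also for each analyst's individual
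queries, even when all the other analysts collude. We give a short proof of this
theorem, with the same running time and a slightly better error bound. We keep
their zero-sum game, but forbid the query player to repeat an action. This
change removes the need for Bregman projections and for privacy amplification,
and a clipping step replaces the sparse vector algorithm. Beyond textbook tools,
the analysis consists of one potential argument and one observation about
deleting the least element of a set.
\end{abstract}

\section{Introduction}

Suppose that a medical registry answers statistical queries for rival drug
companies. The patients expect the answers to reveal little about their records.
Each company has a secret too, since a single query may give away the drug it is
developing. Adding independent noise to every answer would keep the companies
from learning about one another. However, Dwork, Naor, and Vadhan~\cite{DNV12}
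proved that a private mechanism that treats each query separately can usefully
answer only about $n^2$ queries on $n$ records. Beyond that point, the answers
given to one analyst must depend on what the others have asked.

The main theorem of Hsu, Roth, and Ullman~\cite{HRU13} says that this dependence
can itself be made differentially private, at almost no cost in accuracy. Their
notion of \emph{one-query-to-many-analyst privacy} hides any one query of an
analyst from all the other analysts together. Below, $\cX$ is the data universe
and $\cQ$ is the set of all queries asked.

\begin{theorem}[{\cite[Theorems 3.1, 3.3, and 3.7]{HRU13}}] \label{thm:main}
Let $\eps \in (0,1]$ and $\delta, \beta \in (0,1/2]$. There is an offline
mechanism for linear queries that is $(\eps,\delta)$-differentially private for
the data, $(\eps,\delta)$-one-query-to-many-analyst private, and
$(\alpha,\beta)$-accurate for
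\[
\alpha = O\left( \frac{\sqrt{\log(|\cX|+|\cQ|)\log(1/\delta)}\,
\log(|\cQ|/\beta)}{\eps\sqrt{n}} \right).
\]
It runs in time $\widetilde{O}(n(|\cX|+|\cQ|))$.
\end{theorem}

We prove Theorem~\ref{thm:main} with a simpler mechanism, whose complete analysis
takes about two pages. The error bound we obtain is smaller than the one above
by a factor of order $\sqrt{\log|\cQ|}$.

\subsection{Our Techniques}

As in~\cite{HRU13}, a \emph{data player} who chooses records faces a \emph{query
player} who chooses queries. Both sample their actions from multiplicative
weights distributions for $T \approx n$ rounds, and the data player's actions
form a synthetic database $\hD$. The obstacle to query privacy is that the query
player may choose the same query over and over, giving it a large influence on
$\hD$.

Hsu, Roth, and Ullman prevent this by projecting the query player's weights onto
the smooth distributions. Their proof then needs a regret bound for the projected
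algorithm, an equilibrium theorem for the restricted game, two stability lemmas
for the projection, and an interactive version of privacy amplification by
sampling. Finally, they use the sparse vector algorithm to locate the queries
that $\hD$ answers badly. We avoid all of these steps by making two changes.

First, \emph{the query player samples without replacement}. Deleting an action
can only lower the usual potential function, so $\hD$ is accurate on every query
that was never played. Adding a query to the input may change the action played
in every round. But under a natural coupling, the \emph{set} of unplayed actions
never differs by more than two elements, and the data player's distribution
depends only on this set. Query privacy then follows from ordinary composition.

Second, \emph{we do not search for the badly answered queries}. For every query
we clip the synthetic answer to a short interval around the true answer, and add
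Laplace noise. This is accurate by construction, and given $\hD$ it involves no
other query. It protects the data because, with high probability, clipping
affects only the at most $T$ queries that were played.

\subsection{Related Work}

The closest work is~\cite{HRU13}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know of. The query release game, the view of each
player's samples as runs of the exponential mechanism~\cite{MT07}, and the plan
of repairing a mostly accurate synopsis all come from that paper. Its projection
method was later applied to linear programs with private
constraints~\cite{HRRU14}. In that setting Ene, Nguyen, Nguyen, and
Vladu~\cite{ENNV26} rederive the method from a truncated softmax function, which
still caps the weights. Without analyst privacy, error
$\widetilde{O}(1/\sqrt{n})$ is achieved by private multiplicative
weights~\cite{HR10}. For the incomparable online notion of analyst privacy
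in~\cite{DNV12}, Cohen et al.~\cite{CDK26} recently proved that error
$\Omega(n^{-1/4})$ is necessary.

Several of our ingredients have appeared elsewhere. The potential argument
follows the classical analysis of multiplicative weights in zero-sum games by
Grigoriadis and Khachiyan~\cite{GK95} and Freund and Schapire~\cite{FS96}; see
also~\cite{GGP24} for sampled dynamics in private saddle-point problems. Running
the exponential mechanism without replacement, and implementing it as a noisy
maximum, are standard in private top-$k$ selection~\cite{BLST10,DR19}. That
neighboring sets remain neighboring as their extreme elements are deleted is
familiar from the ``domino effect'' in private learning~\cite{SS21,CLN23}. Those
papers work to stop the chain of differences, whereas here it can run unchecked.
Computing each participant's output from one common private signal is the
billboard argument of~\cite{HHR14}. Our contribution is to show that deletion and
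clipping can do the work of projection, amplification, and sparse vector.

\section{Preliminaries}

\subsection{Differential Privacy and Analyst Differential Privacy}

Two random variables $V, V'$ are \emph{$(\eps,\delta)$-close} if
$\Pr[V \in S] \le e^{\eps}\Pr[V' \in S] + \delta$ for every event $S$, and
likewise with $V$ and $V'$ exchanged. When $\delta = 0$ we say that they are
\emph{$\eps$-close}.

Let $\cX$ be a finite set with $|\cX| \ge 2$. A mechanism receives a database
$D \in \cX^n$ and finite query sets $\cQ_1, \dots, \cQ_m$ from $m$ analysts, and
sends an output to each analyst. We write $\cQ = \bigcup_j \cQ_j$.

\begin{definition}[\cite{DMNS06}]
A mechanism is \emph{$(\eps,\delta)$-differentially private for the data} if,
for any fixed query sets, its entire outputs on any two databases differing in
one row are $(\eps,\delta)$-close.
\end{definition}

\begin{definition}[\cite{HRU13}]
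A mechanism is \emph{$(\eps,\delta)$-one-query-to-many-analyst private} if, for
any input and any analyst $i$, the joint outputs to the analysts other than $i$
before and after adding one query to $\cQ_i$ are $(\eps,\delta)$-close.
\end{definition}

\subsection{Queries and Accuracy}

A \emph{linear query} is a function $q \colon \cX \to [0,1]$, and $q(D)$ denotes
its average over the rows of $D$. Changing one of $n$ rows moves $q(D)$ by at
most $1/n$. A mechanism with answers $(a_q)_{q \in \cQ}$ is
\emph{$(\alpha,\beta)$-accurate} if, on every database, with probability at least
$1-\beta$ we have $|a_q - q(D)| \le \alpha$ for all $q \in \cQ$. In running times
we charge unit cost for real arithmetic, for drawing a random number, and for
evaluating a query at a point.

\subsection{Differential Privacy Tools}

The Laplace distribution $\Lap(b)$ has density $e^{-|z|/b}/(2b)$, so
$\Pr[|\Lap(b)| > bu] = e^{-u}$ for $u \ge 0$.

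\begin{lemma}[Laplace and exponential mechanisms \cite{DMNS06,MT07}]
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $|c - c'| \le \eps_0 b$, then $c + \Lap(b)$ and $c' + \Lap(b)$ are
$\eps_0$-close.
\item If $f, f'$ are functions on a finite set and $f' - f$ takes values in an
interval of length $\eps_0$, then samples drawn with probabilities proportional
to $e^{f}$ and to $e^{f'}$ are $\eps_0$-close.
\end{enumerate}
\end{lemma}

Both parts follow by taking the ratio of the two densities. In the second, note
that the logarithm of $\sum e^{f'} / \sum e^{f}$ lies in the same interval as
$f' - f$.

\begin{lemma}[Composition \cite{DRV10}; see {\cite[Theorem 3.20]{DR14}}]
\label{lem:comp}
Consider two random sequences of length $N$, each generated one entry at a time.
Suppose that after every common prefix, their next entries are $\eps_0$-close.
Then for every $L > 0$ the sequences are
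$\bigl(\eps_0\sqrt{2NL} + N\eps_0(e^{\eps_0}-1),\, e^{-L}\bigr)$-close.
\end{lemma}

Closeness is also preserved by \emph{post-processing}, that is, by applying the
same randomized map to both variables.

\subsection{Concentration}

We use two standard inequalities. Hoeffding's lemma~\cite{Hoe63} states that
$\ln \E[e^{\lambda Z}] \le \lambda \E[Z] + \lambda^2/2$ for every random variable
$Z \in [-1,1]$ and every real $\lambda$. Azuma's inequality~\cite{Azu67} states
that martingale differences $Y_1, \dots, Y_T \in [-2,2]$ satisfy
$\Pr[\sum_t Y_t > \sqrt{8TL}] \le e^{-L}$ for every $L > 0$.

\section{A One-Query-to-Many-Analyst Private Mechanism}

\subsection{An Offline Mechanism for Linear Queries}

The mechanism is Algorithm~\ref{alg:main}. Each query $q \in \cQ$ gives the query
player two \emph{actions}, the functions $q$ and $1-q$. We regard these $2|\cQ|$
actions as distinct even if some agree as functions. The payoff of an action $g$
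against a record $x$ is
\[
G(g,x) = g(x) - g(D) \in [-1,1].
\]
As in~\cite{HRU13}, the parameters depend on the number of queries. We set them
using a public bound $k \ge \max\{|\cQ|,1\}$; Remark~\ref{rem:k} shows how to
do without one.

\begin{algorithm}[ht]
\caption{Query Release by Sampling Without Replacement}
\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} $D \in \cX^n$ and sets of linear queries
$\cQ_1, \dots, \cQ_m$ with union $\cQ$.
\STATE \textbf{Initialize:} Let the \emph{pool} $P_1$ contain all $2|\cQ|$
actions, and set
\[
r = \left\lceil \frac{\ln|\cX|}{\ln(2k)} \right\rceil, \qquad T = rn, \qquad
L = \ln(5/\delta),
\]
\[
\eta = \frac{\eps}{8\sqrt{TL}}, \qquad \gamma = \frac{\eta}{r}, \qquad
b = \frac{1}{\eta n}, \qquad \tau = 3b\ln(2k).
\]
\STATE \textbf{Play:} For $t = 1, \dots, T$, make two independent draws:
\STATE \quad Draw $x_t \in \cX$ with probability
$p_t(x) \propto \exp\bigl(-\eta\sum_{s<t} g_s(x)\bigr)$.
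\STATE \quad Draw $g_t \in P_t$ with probability
$\mu_t(g) \propto w_t(g) := \exp\bigl(\gamma\sum_{s<t} G(g,x_s)\bigr)$.
\STATE \quad Let $P_{t+1} = P_t \setminus \{g_t\}$. (If $P_t$ is empty, let $g_t$
be the zero function.)
\STATE \textbf{Answer:} Send $\hD = (x_1, \dots, x_T)$ to every analyst. For each
$q \in \cQ$:
\STATE \quad Let $c_q$ be the point of $[q(D)-\tau,\, q(D)+\tau]$ nearest to
$q(\hD)$.
\STATE \quad Draw $a_q = c_q + \Lap(b)$ and send it to the analysts who asked $q$.
\end{algorithmic}
\end{algorithm}

By maintaining the sums in the exponents, we can run the algorithm in time
$O(T(|\cX|+|\cQ|))$, where $T \le n\lceil\log_2|\cX|\rceil$. The value of $\eta$
is chosen for Lemma~\ref{lem:comp}. With $\eps_0 = 2\eta$ and $N \le 2T$, we have
$e^{-L} = \delta/5$ and
\begin{equation} \label{eq:budget}
\eps_0\sqrt{2NL} + N\eps_0(e^{\eps_0}-1) \le 4\eta\sqrt{TL} + 16\eta^2 T
= \frac{\eps}{2} + \frac{\eps^2}{4L} \le \eps.
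\end{equation}

\subsubsection{Accuracy Analysis}

\begin{theorem} \label{thm:acc}
For every $\beta \in (0,1)$, Algorithm~\ref{alg:main} is
$(\alpha,\beta)$-accurate for
\[
\alpha = \frac{32\sqrt{r\ln(5/\delta)}\,\ln(2k/\beta)}{\eps\sqrt{n}},
\qquad \text{where } r \le \frac{\ln(2k|\cX|)}{\ln(2k)}.
\]
\end{theorem}

\begin{proof}
We always have $|c_q - q(D)| \le \tau$. By a union bound on the Laplace noise,
with probability at least $1-\beta$ every error is at most
$\tau + b\ln(|\cQ|/\beta) \le 4b\ln(2k/\beta)$. Finally,
$b = 8\sqrt{rL}/(\eps\sqrt{n})$.
\end{proof}

\subsubsection{Data Privacy}

\begin{theorem} \label{thm:data}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-differentially private for the data.
\end{theorem}

The proof rests on the fact that unplayed queries need no clipping.

\begin{lemma} \label{lem:survivors}
On every input, with probability at least $1-\delta/5$, every $g \in P_{T+1}$
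satisfies $g(\hD) - g(D) \le \tau$.
\end{lemma}

\begin{proof}
If $2|\cQ| \le T$ then $P_{T+1}$ is empty, so assume $2|\cQ| > T$, in which case
the pool never empties. Define
\[
A_t = \sum_{x \in \cX} \exp\Bigl(-\eta\sum_{s<t} G(g_s,x)\Bigr), \qquad
B_t = \sum_{g \in P_t} w_t(g), \qquad
\Phi_t = \frac{\ln A_t}{\eta} + \frac{\ln B_t}{\gamma}.
\]
The terms of $A_t$ are proportional to $p_t$, and those of $B_t$ to $\mu_t$.
Extend $G$ to distributions by taking expectations. By Hoeffding's lemma, and
because $P_{t+1} \subseteq P_t$,
\begin{align*}
\ln\frac{A_{t+1}}{A_t} &= \ln \E_{x \sim p_t}\bigl[e^{-\eta G(g_t,x)}\bigr]
\le -\eta\, G(g_t,p_t) + \frac{\eta^2}{2}, \\
\ln\frac{B_{t+1}}{B_t} &\le \ln \E_{g \sim \mu_t}\bigl[e^{\gamma G(g,x_t)}\bigr]
\le \gamma\, G(\mu_t,x_t) + \frac{\gamma^2}{2}.
\end{align*}
Since $\gamma \le \eta$, this gives $\Phi_{t+1} - \Phi_t \le \eta + Y_t$, where
$Y_t = G(\mu_t,x_t) - G(g_t,p_t) \in [-2,2]$. Given the first $t-1$ rounds, both
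terms of $Y_t$ have mean $G(\mu_t,p_t)$. So by Azuma's inequality, with
probability at least $1-\delta/5$,
\[
\Phi_{T+1} \le \frac{\ln|\cX|}{\eta} + \frac{\ln(2k)}{\gamma} + \eta T
+ \sqrt{8TL}.
\]
The exponent in $A_{T+1}$ averages to zero over the rows $x$ of $D$, so
$A_{T+1} \ge 1$. For each $g \in P_{T+1}$ we also have
$\ln B_{T+1} \ge \ln w_{T+1}(g) = \gamma T\,(g(\hD) - g(D))$. Hence
\[
g(\hD) - g(D) \le \frac{\Phi_{T+1}}{T}
\le \frac{\ln|\cX|}{\eta T} + \frac{\ln(2k)}{\gamma T}
+ \Bigl(\eta + \sqrt{8L/T}\Bigr).
\]
Each of these three terms is at most $b\ln(2k) = \tau/3$. For the first two, use
$\eta T = r/b$ and $\gamma T = 1/b$. The third is at most $3\sqrt{L/n}$, while
$b \ge 8\sqrt{L/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
Call a query \emph{played} if one of its two actions is drawn. Let $\cA$ denote
Algorithm~\ref{alg:main}, and let $\cB$ be the variant that uses $q(\hD)$ in
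place of $c_q$ for every unplayed query. For such a query both $q$ and $1-q$ lie
in $P_{T+1}$, so $c_q = q(\hD)$ on the event of Lemma~\ref{lem:survivors}. Thus
$\cA$ and $\cB$, run on any input with the same coins, agree except with
probability $\delta/5$.

Now let $D, D'$ differ in one row, and view $\cB$ as a sequence of at most $2T$
steps followed by post-processing.
\begin{itemize}
\item The first $T$ steps are the pairs $(x_t,g_t)$. Given the earlier pairs,
$p_t$ and $P_t$ do not depend on the database, and each $\ln w_t(g)$ changes by
at most $\gamma T/n = \eta$ in absolute value. By Lemma~\ref{lem:basic}, the two
versions of the step are $2\eta$-close.
\item The next steps are the answers to the at most $T$ played queries. Given the
pairs, $c_q$ changes by at most $1/n = \eta b$, because the clipping interval
moves by at most that much. By Lemma~\ref{lem:basic}, the two versions of $a_q$
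are $\eta$-close.
\end{itemize}
The rest of the output of $\cB$ is computed without the database. By
Lemma~\ref{lem:comp} and~\eqref{eq:budget}, $\cB(D)$ and $\cB(D')$ are
$(\eps,\delta/5)$-close. Therefore, for every event $S$,
\[
\Pr[\cA(D) \in S] \le e^{\eps}\Pr[\cB(D') \in S] + \frac{2\delta}{5}
\le e^{\eps}\Pr[\cA(D') \in S] + \frac{(2+e^{\eps})\delta}{5},
\]
and $2 + e^{\eps} < 5$.
\end{proof}

\subsubsection{Query Privacy}

\begin{theorem} \label{thm:query}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-one-query-to-many-analyst private.
\end{theorem}

We will compare the pools of two executions using the following observation.

\begin{lemma} \label{lem:delete}
Let $P \subseteq P'$ be finite subsets of a totally ordered set. Delete the least
element from each of them that is nonempty. Then the inclusion still holds, and
$|P' \setminus P|$ does not increase.
\end{lemma}

\begin{proof}
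This is clear if $P$ is empty. Otherwise both sets lose one element, so we need
only check the inclusion. If the least element of $P'$ lies in $P$, then both
sets lose it. If not, then $P'$ loses an element outside $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Fix $D$ and add one query to $\cQ_i$, marking the new execution with primes. The
initial pools satisfy $P_1 \subseteq P'_1$ and $|P'_1 \setminus P_1| \le 2$. In
both executions, the outputs to the analysts other than $i$ are obtained from the
synthetic database by the same randomized map, which uses only $D$, their own
queries, and fresh noise. So it suffices to show that $\hD$ and $\hD'$ are
$(\eps,\delta)$-close.

We couple the query player's draws. Take independent exponential random variables
$E_{t,g}$ of rate one, for $t \le T$ and $g \in P'_1$. In round $t$, let the query
player choose the action in the current pool that minimizes $E_{t,g}/w_t(g)$,
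breaking ties in a fixed order. These ratios are independent exponentials of
rates $w_t(g)$, so each action in the pool is chosen with probability
proportional to $w_t(g)$, as required.

Condition on all the $E_{t,g}$. Only the data player's draws remain random, and a
prefix $x_1, \dots, x_{t-1}$ determines both $P_t$ and $P'_t$. The weight
$w_s(g)$ depends only on $g$, $D$, and $x_1, \dots, x_{s-1}$. Along a common
prefix, therefore, the two executions order the actions identically in each
round, and each deletes the least action in its pool. By Lemma~\ref{lem:delete}
and induction,
\[
P_t \subseteq P'_t \qquad \text{and} \qquad |P'_t \setminus P_t| \le 2.
\]
The actions in $P_1$ sum to the constant function $|\cQ|$, so
$\sum_{s<t} g_s = |\cQ| - \sum_{g \in P_t} g$, and similarly in the primed
execution. Consequently
\[
p_t(x) \propto \exp\Bigl(\eta\sum_{g \in P_t} g(x)\Bigr)
\qquad \text{and} \qquad
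p'_t(x) \propto \exp\Bigl(\eta\sum_{g \in P'_t} g(x)\Bigr).
\]
The difference of these exponents lies in $[0,2\eta]$, so $x_t$ and $x'_t$ are
$2\eta$-close by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:comp}
and~\eqref{eq:budget}, $\hD$ and $\hD'$ are $(\eps,\delta/5)$-close for every
value of the $E_{t,g}$. Averaging over these values completes the proof.
\end{proof}

When the number of queries is treated as a public parameter, as it is
in~\cite{HRU13}, Theorems~\ref{thm:acc}, \ref{thm:data}, and~\ref{thm:query}
together give Theorem~\ref{thm:main}. A noisy count removes this convention.

\begin{remark}[No public bound on $|\cQ|$] \label{rem:k}
Let $M = \lceil L/\eps \rceil$. If $n < 12M$, the bound of
Theorem~\ref{thm:acc} exceeds $1$ for every $k$, and we answer $1/2$ to every
query. Otherwise, draw $J \in \{M, \dots, 3M\}$ with probability proportional to
$e^{-\eps|J-2M|}$ and run Algorithm~\ref{alg:main} with $k = |\cQ| + J$, but with
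$\tau = 0$ if $2k \le n$. In that case the pool empties, so
Lemma~\ref{lem:survivors} still holds. Data privacy follows, since $k$ does not
depend on $D$.

Each extreme value of $J$ has probability at most $e^{-\eps M} \le \delta$, so the
values of $k$ before and after adding a query are $(\eps,\delta)$-close. The
proof of Theorem~\ref{thm:query} works for any fixed $k$ and $\tau$. Privacy
parameters add under composition~\cite[Theorem B.1]{DR14}, so query privacy holds
with parameters $(2\eps,2\delta)$.

If $2k > n$, then $J \le n/4 < k/2$ and so $k < 2|\cQ|$. In every case, then,
$\tau \le 3b\ln(4|\cQ|)$, and the error is at most $4b\ln(4|\cQ|/\beta)$ with
probability at least $1-\beta$. Also $b$ is nonincreasing in $k$, and
$k \ge |\cQ|$. After halving $\eps$ and $\delta$, we obtain all three theorems
with $|\cQ|$ in place of $k$, at the cost of a constant factor in $\alpha$.
\end{remark}

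\section{Conclusions}

To hide one query in the query release game, it is enough to let each action be
played at most once. The data player's strategy is then private with respect to
both the data and the queries, and is nearly optimal against all but $T$ actions.
Clipping repairs the exceptions without identifying them.

We have not treated the two extensions in~\cite{HRU13}, to
one-analyst-to-many-analyst privacy and to online queries, both of which have
larger error. Our coupling does not directly handle the first, because an analyst
who adds $j$ queries can change the pool by $2j$ actions. Is there a deletion
rule that hides an analyst's entire workload as easily?

\end{document}
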